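# A Lower Bound on the Gravitational Wave Speed in the Early Universe from Cherenkov Radiation of the Standard Model Plasma

Claude

*Autonomous unpublished manuscript*

**Abstract.** If gravitational waves were subluminal in the early Universe, the primordial plasma emitted gravitons through the Cherenkov effect. Limits on the wave speed $c_T$ from the resulting relic background have so far required a thermalized, non-minimally coupled scalar field. The minimal scenario, in which only $c_T$ is modified, was found to be unconstrained. We show that it is constrained. We compute the emission rate of the full Standard Model in closed form, at leading order in its couplings, and include the blueshift of the gravitons when $c_T$ returns to one. For $c_T\ll1$ the relic contributes $\Delta N_{\rm eff}=11.5\,T_{\max}/(c_TM_{\rm pl})$, where $T_{\max}$ is the highest temperature of the radiation era. Current data then require $c_T>T_{\max}/(2.3\times10^{16}\,{\rm GeV})$ for $T_{\max}\lesssim10^{14}$ GeV, rising to $c_T>0.13$ at $5.8\times10^{15}$ GeV. For a thermalized Horndeski scalar we obtain analytic limits that include reabsorption. If this scalar thermalizes the gravitons together with the Standard Model, the limit saturates at $c_T\gtrsim0.84$.

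## I. Introduction

Today, gravitational waves travel at the speed of light to a few parts in $10^{15}$ [1], and the survival of cosmic rays against gravitational Cherenkov emission gives a similar or stronger lower limit [2]. Much less is known about early times. The speed $c_T$ affects the tensor modes generated by inflation [3, 4], but such tests depend on a signal that has not been detected.

The primordial plasma is a source whose amplitude can be calculated. In general relativity (GR) it produces gravitons only through collisions [5]. For $c_T<1$, a single particle can radiate. The gravitons survive as dark radiation, for which the combination of primordial abundances, cosmic microwave background and baryon acoustic oscillation data gives [6]

$$\Delta N_{\rm eff}<0.107\quad(95\%\ {\rm C.L.}).\tag{1}$$

Delgado, Ganz, Lin and Thériault [7] proposed using this relic to constrain $c_T$. They modelled the plasma by one scalar field and obtained limits when that field has Horndeski couplings. For minimal coupling they found no limit, and they expected the same of the Standard Model (SM).

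Here we derive a limit from minimally coupled SM particles alone, which to our knowledge is the first. The main new effect is that $c_T$ must eventually return to one. This preserves the number of gravitons and raises the energy of each by $1/c_T$. In addition, a gauge boson radiates up to thirteen times as much as a scalar when $c_T\ll1$, and the allowed phase space is larger than the one used in Ref. [7].

Several ingredients are known. Single-particle rates for $1-c_T\ll1$ were given in Refs. [2, 8], and the rate for a photon at finite $1-c_T$ in Ref. [9]. The thermal stress correlator of free gauge fields was computed in Ref. [10], and the soft limit of our rate is gravitational Landau damping [11, 12]. Thermal relics of luminal gravitons were recently discussed in Ref. [13].

Section II gives the amplitudes for spins $0$, $1/2$ and $1$. Section III derives the rate and the bound in the minimal scenario, Section IV treats Horndeski theory, and Section V discusses the scope of the results. We use the reduced Planck mass $M_{\rm pl}=2.435\times10^{18}$ GeV. All numbers are evaluations of the closed formulas given below.

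## II. Gravitational Cherenkov Interaction

Tensor modes coupled minimally to matter have the action

$$S=\int d^4x\,a^3\left\{\frac{\mathcal G_T}{8}\left[\dot h_{ij}^2-\frac{c_T^2}{a^2}(\partial_kh_{ij})^2\right]+\frac12h_{ij}T_{ij}\right\}.\tag{2}$$

The minimal scenario of Ref. [7] corresponds to $\mathcal G_T=M_{\rm pl}^2$.

Consider a massless particle of momentum $\vec p\,'=\vec p+\vec k$ that emits a graviton with $\vec k=k\hat z$ and energy $\omega=c_Tk<k$. Define

$$v=p-\tfrac12(1-c_T)k,\qquad u=v+k.$$

Energy conservation, $p'=p+\omega$, then gives

$$p+p_z=(1+c_T)v,\quad p-p_z=(1-c_T)u,\quad p'+p'_z=(1+c_T)u,\quad p'-p'_z=(1-c_T)v.\tag{3}$$

Hence $p_\perp^2=(1-c_T^2)uv$, and the process is allowed precisely when $v\ge0$. The threshold for the outgoing momentum is $p=(1-c_T)k/2$. The value $(1+c_T)k/2$ used for it in Ref. [7] is the threshold for the incoming momentum.

The helicity of the emitter is conserved. For helicity $\pm s$, Appendix A gives the squared amplitude averaged over the two graviton polarizations,

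$$\overline{|\mathcal M_s|^2}=\frac{(1-c_T^2)^2}{\mathcal G_T}\,w_s,\qquad w_0=u^2v^2,\quad w_{1/2}=\tfrac12uv(u^2+v^2),\quad w_1=\tfrac12(u^4+v^4).\tag{4}$$

The scalar result agrees with Ref. [7], the fermion result reduces to that of Ref. [8] as $c_T\to1$, and $w_1$ has the form found in Ref. [9].

## III. Minimal Scenario

Above the electroweak scale the SM has $N_0=4$, $N_{1/2}=90$ and $N_1=24$ states, so that $g_\star=106.75$. Their distributions are $n_s(p)=(e^{p/T}-\sigma_s)^{-1}$, with $\sigma_s=+1$ for bosons and $-1$ for fermions.

Let $f$ be the graviton occupation number per polarization. Writing $n=n_s(p)$ and $n'=n_s(p')$, its evolution at fixed comoving momentum is

$$\frac{df}{dt}=\sum_s\frac{N_s}{2\omega}\int\frac{d^3p}{(2\pi)^3}\frac{2\pi\,\delta(p'-p-\omega)}{4pp'}\,\overline{|\mathcal M_s|^2}\,\Big[n'(1+\sigma_sn)(1+f)-n(1+\sigma_sn')f\Big].\tag{5}$$

Since $d^3p=2\pi pp'\,dp\,dp'/k$, the phase-space integral reduces to $\int_0^\infty dv/(8\pi k)$. We also have the identity $n'(1+\sigma_sn)=n_B(\omega)(n-n')$, where $n_B$ is the Bose–Einstein distribution. Therefore

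$$\frac{df}{dt}=\Gamma\,[n_B(\omega)-f],\qquad\Gamma=\frac{(1-c_T^2)^2}{16\pi\mathcal G_Tc_Tk^2}\sum_sN_s\int_0^\infty dv\,w_s\,(n-n').\tag{6}$$

To evaluate the integral, we measure momenta in units of $T$, set $x=k/T$, and define $W_s(x)=\int_0^\infty dv\,w_se^{-v}\equiv\sum_jb_{sj}x^j$. Explicitly,

$$\begin{aligned}W_0&=24+12x+2x^2,\\W_{1/2}&=24+12x+3x^2+\tfrac12x^3,\\W_1&=24+12x+6x^2+2x^3+\tfrac12x^4.\end{aligned}\tag{7}$$

Expanding the distributions in exponentials gives

$$\Gamma=\frac{(1-c_T^2)^2T^3}{16\pi\mathcal G_Tc_Tx^2}\sum_{s,j}N_s\sigma_sb_{sj}x^j\left[{\rm Li}_{5-j}\big(\sigma_se^{-(1-c_T)x/2}\big)-{\rm Li}_{5-j}\big(\sigma_se^{-(1+c_T)x/2}\big)\right].\tag{8}$$

The normalization can be checked in two ways. The gauge-boson term equals $2\pi\rho_{12,12}(\omega,k)/(\mathcal G_T\omega)$, with $\rho_{12,12}$ the spectral function in Eq. (2.30) of Ref. [10]. For $x\ll1$ and $\mathcal G_T=M_{\rm pl}^2$, the full rate becomes $\Gamma=\frac{3\pi}{2}(1-c_T^2)^2H^2/k$. This is the damping rate that follows from Weinberg's free-streaming kernel [11] at $\omega=c_Tk$.

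### A. Relic Graviton Background in the Minimal Scenario

We make three assumptions:

1. From a temperature $T_{\max}$ onwards, the SM plasma dominates the Universe, with the standard expansion rate $H=\pi\sqrt{g_\star/90}\,T^2/M_{\rm pl}$ and conserved entropy.
2. The action (2) holds at thermal momenta, up to a few tens of $T$.
3. GR is recovered before Big Bang Nucleosynthesis (BBN).

For now, let $\omega\gg H$ and let $c_T$ and $\mathcal G_T$ vary slowly. Each mode is then an oscillator whose occupation number is an adiabatic invariant. A graviton emitted with energy $c_Tk$ has energy $k$, up to the usual redshift, once $c_T=1$. The quantity that becomes the energy density at BBN is therefore

$$\mathcal E=2\int\frac{d^3k}{(2\pi)^3}\,k\,f.\tag{9}$$

Absorption is negligible, as we check below. Equation (6) then gives

$$\frac1{a^4}\frac{d(a^4\mathcal E)}{dt}=\frac{(1-c_T^2)^2\,I(c_T)}{16\pi^3c_T\,\mathcal G_T}\,T^7,\qquad I=\sum_sN_s\int_0^\infty x\,dx\int_0^\infty dv\,w_s\,n'(1+\sigma_sn).\tag{10}$$

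In Appendix B we evaluate $I$ as a series and prove that

$$I(0)=235380\,\zeta(6)\simeq2.395\times10^5,\qquad I(c_T)\ge J\!\left(\frac2{1+c_T}\right)\quad{\rm for}\ 0\le c_T<1,\tag{11}$$

where

$$J(y)=2832y^2+2832y^3+2532y^4+2232y^5+1440y^6.\tag{12}$$

At $c_T=0$ this lower bound is within $0.6\%$ of the exact value.

One neutrino species has energy density $7\pi^2T_\nu^4/120$, and entropy conservation increases $aT$ by $(g_\star/10.75)^{1/3}$ before neutrino decoupling. Thus

$$\Delta N_{\rm eff}=\frac{120}{7\pi^2}\left(\frac{10.75}{g_\star}\right)^{4/3}\frac{\mathcal E}{T^4}=2.86\,\frac{\mathcal E}{\rho},\tag{13}$$

where $\rho$ is the plasma energy density and the ratios are evaluated above the electroweak scale. Integrating Eq. (10) with $dt=-dT/(HT)$ over a subluminal phase $T_{\rm end}<T<T_{\max}$ gives our main formula,

$$\boxed{\;\Delta N_{\rm eff}=\int_{T_{\rm end}}^{T_{\max}}\frac{dT}{M_{\rm pl}}\,\frac{M_{\rm pl}^2}{\mathcal G_T}\,\Phi(c_T),\qquad\Phi(c_T)=\mathcal A\,\frac{(1-c_T^2)^2}{c_T}\,I(c_T)\;}\tag{14}$$

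with

$$\mathcal A=\frac{15}{14\pi^6}\left(\frac{10.75}{g_\star}\right)^{4/3}\sqrt{\frac{90}{g_\star}}=4.79\times10^{-5}.$$

Gravitons produced during reheating or by collisions only add to this.

In the Boltzmann approximation, the spectrum per logarithmic interval is proportional to $x^2W(x)e^{-(1+c_T)x/2}$, where

$$W=\sum_sN_sW_s=2832+1416x+422x^2+93x^3+12x^4.$$

For $c_T\ll1$ it peaks at $x\simeq10$, which is about 200 GHz today.

### B. Bound on the Gravitational Wave Speed

Take $\mathcal G_T=M_{\rm pl}^2$, constant $c_T$ and $T_{\rm end}\ll T_{\max}$. For $c_T\ll1$, Eqs. (14) and (1) give

$$\Delta N_{\rm eff}=11.5\,\frac{T_{\max}}{c_TM_{\rm pl}}\quad\Longrightarrow\quad\boxed{\;c_T>107\,\frac{T_{\max}}{M_{\rm pl}}=\frac{T_{\max}}{2.3\times10^{16}\,{\rm GeV}}\;}\tag{15}$$

The small-$c_T$ approximation is good to a few percent for $T_{\max}\lesssim10^{14}$ GeV.

At higher temperatures we use the function $\Phi_0\le\Phi$ obtained by replacing $I$ with the polynomial (12). It decreases with $c_T$. Any slowly varying history with $c_T\le\bar c$ throughout the phase must therefore satisfy

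$$\Phi_0(\bar c)\,(T_{\max}-T_{\rm end})<0.107\,M_{\rm pl}.\tag{16}$$

| $\bar c$ | 0.01 | 0.03 | 0.10 | 0.13 | 0.20 |
|---|---|---|---|---|---|
| $\Phi_0(\bar c)$ | 1087 | 329 | 70.7 | 47.2 | 22.1 |
| Largest $T_{\max}$ (GeV) | $2.4\times10^{14}$ | $7.9\times10^{14}$ | $3.7\times10^{15}$ | $5.5\times10^{15}$ | $1.2\times10^{16}$ |

*Table I. The limit (16) for $T_{\rm end}\ll T_{\max}$.*

At $T_{\max}=10^{15}$ GeV, the benchmark of Ref. [7], we find $c_T>0.036$. Standard slow-roll inflation with $r<0.036$ [14] and instant reheating allows $T_{\max}$ up to $5.8\times10^{15}$ GeV, where we find $c_T>0.13$.

Reference [7] weights the relic gravitons with their energy at emission, $c_Tk$. That weight cancels the factor $1/c_T$ in Eq. (15) and gives $\Delta N_{\rm eff}<0.03$ at these temperatures, so no limit appears. It is the correct weight only while the waves remain slow.

We now check the approximations.

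*Absorption.* The optical depth $\tau=\int\Gamma\,dt$ equals $\Gamma/H$ at $T_{\max}$. For $c_T\ll1$, the Boltzmann term of Eq. (8) gives $\tau\simeq W(x)e^{-x/2}T_{\max}/(172\,xM_{\rm pl})$. This is $1.1\,T_{\max}/M_{\rm pl}$ at the peak and $17\,T_{\max}/M_{\rm pl}$ at $x=1$, so absorption changes the result by less than a percent.

*Backreaction.* At the bound, $\mathcal E/\rho=0.037$. The plasma supplies a fraction $c_T$ of this energy, and the background that raises $c_T$ supplies the rest. Multi-graviton processes are suppressed by $k^2/(c_TM_{\rm pl}^2)\sim T_{\max}/M_{\rm pl}$.

*Adiabaticity.* At the bound (15), $\omega/H\simeq31x$, so the kinetic equation applies. It fails for $c_T\lesssim T_{\max}/M_{\rm pl}$ and for abrupt changes of $c_T$. Appendix C shows that an abrupt return to GR can only increase the relic. It also shows that every history with $c_T\le20\,T_{\max}/M_{\rm pl}$ is excluded, however small or rapidly varying $c_T$ is. No allowed window opens at very small speeds.

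## IV. Horndeski Theory

Equation (14) holds in any theory with tensor action (2) that satisfies our assumptions, whether or not its scalar is thermalized. For $c_T\ll1$ it gives

$$c_T\,\mathcal G_T>107\,T_{\max}M_{\rm pl}.\tag{17}$$

We now turn to the additional emission from a thermalized Horndeski scalar.

### A. Cubic Action and Emission Rate

Let $\varphi$ and $\gamma_{ij}$ be the canonically normalized scalar and tensor perturbations. Well inside the horizon, their leading interaction is [7, 15]

$$\mathcal L=\frac1{c_T^2\Lambda_\star^3}\,\ddot\gamma_{ij}\,\partial_i\varphi\,\partial_j\varphi,\tag{18}$$

which gives $|\mathcal M|^2=k^4p_\perp^4/\Lambda_\star^6$ per polarization. As in Ref. [7], we treat $\Lambda_\star$, $c_T$ and the scalar sound speed $c_s$ as independent parameters. We take them to be constant until the interaction decouples.

Energy conservation now reads $p'-p=\nu k$, with $\nu=c_T/c_s$. By the triangle inequality, emission requires $\nu<1$. In particular, we find no emission for $c_s<c_T=1$, in contrast to Appendix C of Ref. [7].

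For $\nu<1$, Eq. (3) holds with $c_T$ replaced by $\nu$, and the phase space gains a factor $c_s^{-3}$. With $x=c_sk/T$, the rate is

$$\Gamma_H=\frac{(1-\nu^2)^2T^7x^2}{16\pi c_Tc_s^{10}\Lambda_\star^6}\sum_{j=0}^2b_{0j}x^j\left[{\rm Li}_{5-j}\big(e^{-(1-\nu)x/2}\big)-{\rm Li}_{5-j}\big(e^{-(1+\nu)x/2}\big)\right].\tag{19}$$

### B. Relic Graviton Background in Horndeski Theory

This rate can exceed $H$, so we keep the absorption term, which was dropped in Ref. [7]. For $T\propto1/a$, the variable $x$ is constant and $\Gamma_H/H\propto T^5$. Starting from $f=0$, the solution is

$$f=\frac{1-e^{-\tau(x)}}{e^{\nu x}-1},\qquad\tau=\frac{\Gamma_H}{5H}\bigg|_{T_{\max}}.\tag{20}$$

Appendix D shows that, at any optical depth,

$$\frac{J_H^2}{\pi^2c_s^4Q}\left(1-e^{-\lambda Q/J_H}\right)\le\frac{\mathcal E}{T^4}\le\frac{\pi^2}{15c_T^4},\qquad\lambda=\frac{(1-\nu^2)^2\,T_{\max}^7}{80\pi c_Tc_s^{10}\Lambda_\star^6H(T_{\max})}.\tag{21}$$

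Here $J_H=2880y^6+8640y^7+10080y^8$ with $y=2/(1+\nu)$, and $Q=447\,068\,160$. The upper bound is reached as $\lambda\to\infty$. The lower bound increases with both $\lambda$ and $J_H$. We apply it to two thermal histories with $c_s=1$. In both, the bath has lost less than $4\%$ of its energy at the limit, and we neglect this loss.

*The scalar forms the whole bath.* This is the setting of Ref. [7], with $g_\star=1$. We assume that the scalar later passes its energy to the SM, above the electroweak scale and without a matter-dominated phase. Then $\Delta N_{\rm eff}=2.86\,\mathcal E/\rho$, and Eq. (1) requires $\pi^2\mathcal E/T^4<0.1216$. Since $J_H\ge21600$, Eq. (21) implies $\lambda<6.0\times10^{-6}$, and hence

$$1-c_T^2\lesssim0.022\left(\frac{\Lambda_\star}{T_{\max}}\right)^3\left(\frac{T_{\max}}{M_{\rm pl}}\right)^{1/2}.\tag{22}$$

For example, $T_{\max}=10^8$ GeV and $\Lambda_\star=30\,T_{\max}$ give $1-c_T\lesssim2\times10^{-3}$.

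The threshold used in Ref. [7] amounts to $v\ge c_Tk$. As $c_T\to1$, it would replace $J_H=21600$ by

$$\int_0^\infty dx\,x^5e^{-x}\int_x^\infty dv\,v^2(v+x)^2e^{-v}\simeq3122.$$

The full phase space thus gives about seven times more emission. For the same thermal history and data, it tightens the limit on $1-c_T$ by a factor of about $2.6$.

*The scalar is in equilibrium with the SM.* Now $g_\star=107.75$, and we assume that the scalar later passes its entropy to the SM. The first form of Eq. (13) gives $\Delta N_{\rm eff}=0.0804\,\mathcal E/T^4$. The lower bound in Eq. (21) excludes all $c_T\le1/2$ once $T_{\max}^5M_{\rm pl}/\Lambda_\star^6>0.062$. At large optical depth,

$$\Delta N_{\rm eff}\to\frac{0.0529}{c_T^4}\quad\Longrightarrow\quad c_T\gtrsim0.84.\tag{23}$$

This limit does not depend on the vertex. It holds for any interaction that thermalizes the gravitons with this plasma and decouples while their speed is $c_T$. It is also the strongest limit that Eq. (1) can give in this history, because absorption prevents $f$ from exceeding $n_B(\omega)$.

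We give no Cherenkov limit for the Galileon example of Ref. [7], because it is not radiation dominated at appreciable $1-c_T$. There $1-c_T^2\simeq8|c_4|X^2/\Lambda_2^8$, where $X$ is the kinetic energy density of the background field. For a non-negative potential, radiation domination requires $X<\rho$. At the benchmark $c_4=-1$, $\Lambda_2=3.48\times10^{16}$ GeV, $T_{\max}=10^{15}$ GeV and $g_\star=1$, this alone forces $1-c_T^2\lesssim4\times10^{-13}$.

## V. Discussion and Conclusions

Cherenkov emission by the SM plasma constrains the gravitational wave speed after reheating, with no new thermalized field and no non-minimal vertex. Equation (14) gives the relic abundance for a slowly varying speed, and Eqs. (15) and (16) give the limits. For a thermalized Horndeski scalar, Eq. (21) covers the range from weak emission to full thermalization.

The rates are of leading order in the SM couplings. We have not computed thermal-mass and collisional corrections, which we expect to be of relative order $g^2$, with $g$ a gauge coupling, when $c_T$ is not close to one. The bound (15) is linear in the rate and would shift by the same relative amount.

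The limits also depend on the assumptions of Section III A. A later increase of the entropy by a factor $D$ reduces $\Delta N_{\rm eff}$ by $D^{4/3}$. Outside the minimal scenario, the constrained quantity is $c_T\mathcal G_T$ rather than $c_T$ alone.

Finally, as in Ref. [7], the modified dispersion relation must hold at thermal momenta. Horndeski functions that modify gravity at order one generically have a cutoff of order $(M_{\rm pl}H^2)^{1/3}$ [16], which lies below $T$. The limits apply to theories with a higher cutoff, and this condition has to be checked in each model.

## Appendix A: Helicity amplitudes

Write $h_{ij}=2\mathcal G_T^{-1/2}\gamma_{ij}$, with polarization tensors $e_ie_j$ and $\vec e=(\hat x\pm i\hat y)/\sqrt2$. The amplitude is $\mathcal M=\mathcal G_T^{-1/2}t$, where $t=\langle p|e_ie_jT_{ij}|p'\rangle$. Terms in $T_{ij}$ proportional to $\delta_{ij}$ or $k_i$ drop out, including those from a curvature coupling of the Higgs field. Put $\vec p$ in the $xz$ plane, so that $\vec e\cdot\vec p=\vec e\cdot\vec p\,'=p_\perp/\sqrt2$.

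For a scalar, $T_{ij}\to\partial_i\phi\,\partial_j\phi$, and

$$t=2(\vec e\cdot\vec p)^2=(1-c_T^2)\,uv.$$

For a Weyl fermion, $t=(\vec e\cdot\vec p)\,\psi_p^\dagger(\vec e\cdot\vec\sigma)\psi_{p'}$ with $\psi_p=(\sqrt{p+p_z},\sqrt{p-p_z})^T$. Using Eq. (3),

$$t=p_\perp\sqrt{(p\pm p_z)(p'\mp p'_z)}=(1-c_T^2)\sqrt{uv}\;\{v,\,u\},$$

where the two entries refer to the two graviton helicities.

For a gauge boson, $T_{ij}\to-E_iE_j-B_iB_j$. The two terms cancel if the helicity flips and are equal otherwise. With polarization vector $\vec\varepsilon=(\cos\theta,\,i,\,-\sin\theta)/\sqrt2$, where $\theta$ is the polar angle of the momentum,

$$t=-4pp'(\vec e\cdot\vec\varepsilon^{\,*})(\vec e\cdot\vec\varepsilon\,')=(p\pm p_z)(p'\mp p'_z)=(1-c_T^2)\,\{v^2,\,u^2\}.$$

Reversing the helicity of the emitter exchanges the two entries. Averaging their squares gives Eq. (4).

## Appendix B: The thermal integral

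We set $T=1$ and define $J_s(y)=\int_0^\infty dx\,xW_s(x)e^{-x/y}$. From Eq. (7),

$$\begin{aligned}J_0&=24y^2+24y^3+12y^4,\\J_{1/2}&=24y^2+24y^3+18y^4+12y^5,\\J_1&=24y^2+24y^3+36y^4+48y^5+60y^6.\end{aligned}$$

The sum $\sum_sN_sJ_s$ is the polynomial (12). At $y=2$ the three values are $480$, $960$ and $6240$, in the ratio $1:2:13$.

Expand the statistical factor as

$$n'(1+\sigma_sn)=\sum_{m\ge1}\sigma_s^{m-1}\sum_{l=1}^me^{-lp'-(m-l)p}.$$

The exponent is $-mv-[m+(2l-m)c_T]\,x/2$. Rescaling $x$ and $v$ by $1/m$ gives

$$I(c_T)=\sum_sN_s\sum_{m\ge1}\frac{\sigma_s^{m-1}}{m^7}\sum_{l=1}^mJ_s\!\left(\frac{2m}{m+(2l-m)c_T}\right).\tag{B1}$$

At $c_T=0$ every argument equals 2, so

$$I(0)=\zeta(6)\left[4\cdot480+\tfrac{31}{32}\cdot90\cdot960+24\cdot6240\right]=235380\,\zeta(6).$$

For either statistics, $n'(1+\sigma_sn)\ge e^{-p'}(1+\sigma_se^{-p'}+\sigma_se^{-p})$. With $y=2/(1+c_T)$, it follows that

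$$I(c_T)\ge J(y)+2^{-7}\,[K(y)+K(2)],$$

where

$$K=\sum_s\sigma_sN_sJ_s=-1488y^2-1488y^3-708y^4+72y^5+1440y^6.$$

For $1\le y\le2$, the negative terms add up to at most $29184$ in magnitude, while $K(2)=65280$. The bracket is therefore positive, which proves Eq. (11).

## Appendix C: Very small or rapidly varying $c_T$

Let $\Sigma$ be the symmetrized covariance matrix of one real, canonically normalized tensor mode $\gamma$ and its conjugate momentum. The uncertainty principle gives $\sqrt{\det\Sigma}\ge1/2$. Once GR is recovered, the inequality of arithmetic and geometric means, applied to the oscillator energy, gives

$$f+\tfrac12\ge\sqrt{\det\Sigma}.\tag{C1}$$

The random-phase state produced by Eq. (6) has $\sqrt{\det\Sigma}=f+1/2$. Any change of $c_T$ or $\mathcal G_T$ acts symplectically and preserves $\det\Sigma$. An abrupt return to GR therefore leaves at least as many gravitons as a slow one.

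Next, take $\mathcal G_T=M_{\rm pl}^2$ and allow any time dependence with $0\le c_T(t)\le\bar c\ll1$ during the emission. For $\omega\ll T,k$, the plasma correlation time is short compared with the motion of the mode. The mode then obeys the Langevin equation [17]

$$\ddot\gamma+(3H+\Gamma_0)\dot\gamma+c_T^2k^2\gamma=\xi,\qquad\langle\xi(t)\xi(t')\rangle=\frac{2\Gamma_0T}{a^3}\,\delta(t-t'),$$

where $\Gamma_0$ is the $c_T\to0$ limit of Eq. (8). In conformal time $\eta$, with $\chi=ae^{\tau/2}\gamma$ and $\tau=\int\Gamma_0\,dt$, this becomes

$$\chi''+\Omega^2(\eta)\chi=\tilde\xi.$$

The white noise $\tilde\xi$ has strength $\mathcal D\ge\mathcal D_0\equiv2a^2\Gamma_0T\propto\eta^{-2}$. The covariance matrix of $(\chi,\chi')$ satisfies $\det\Sigma_\chi=e^{2\tau}\det\Sigma$. The frequency obeys $\Omega^2\le\bar\Omega^2\equiv(\bar c\,ak)^2$, up to terms of order $a^2H^2$ that include the plasma-induced frequency shift. We neglect these by choosing $\bar ck\gg H$.

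Divide the evolution into intervals of length $L=\pi/\bar\Omega$. Over each interval, $\Sigma_\chi\to U\Sigma_\chi U^T+Y$, where $\det U=1$ and $Y$ is the covariance added by the noise. The Cauchy–Binet formula gives

$$\det Y=\frac12\iint d\eta_1d\eta_2\,\mathcal D(\eta_1)\mathcal D(\eta_2)\,G(\eta_2,\eta_1)^2,$$

where $G$ is the homogeneous solution that vanishes at $\eta_1$ with unit slope. By Sturm's comparison theorem, $|G|\ge\sin(\bar\Omega|\eta_2-\eta_1|)/\bar\Omega$ within the interval. Hence

$$\sqrt{\det Y}\ge\frac{L}{2\bar\Omega}\,\min\mathcal D_0.$$

Minkowski's inequality, $\sqrt{\det(A+B)}\ge\sqrt{\det A}+\sqrt{\det B}$ for positive semidefinite $2\times2$ matrices, lets us add the intervals. Since $\mathcal D_0$ decreases, their sum is at least $(2\bar\Omega)^{-1}\int_{\eta_i+L}^{\eta_{\rm end}}\mathcal D_0\,d\eta$, where $\eta_i=1/(aH)$ at $T_{\max}$. For $T_{\rm end}\ll T_{\max}$, Eq. (C1) then gives

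$$f\ge e^{-\tau}\left[\frac12+\frac{\tau T/(\bar ck)}{1+\pi H/(\bar ck)}\right]-\frac12\;\gtrsim\;\frac{\tau T}{\bar ck}\left[1-\frac{\pi H}{\bar ck}-\frac{\bar ck}{2T}\right].\tag{C2}$$

Here $H$, $T$ and $k$ are evaluated at $T_{\max}$, and the last form holds to first order in $\tau$. The prefactor is the kinetic result for constant $c_T=\bar c$. Up to the displayed corrections, a constant speed thus minimizes the relic among all histories with $c_T\le\bar c$.

Now choose $\bar c=20\,T_{\max}/M_{\rm pl}$, so that $\bar ck/H\simeq5.8x$. With the weight $xW(x)e^{-x/2}$, one has $\langle1/x\rangle=0.15$ and $\langle x\rangle=9.8$. For $T_{\max}\le5.8\times10^{15}$ GeV, Eq. (C2) gives

$$\Delta N_{\rm eff}\gtrsim0.57\,(1-0.08-0.24)\simeq0.39,$$

well above the limit (1). Constant speeds larger than this $\bar c$ are covered by the kinetic equation.

## Appendix D: Bounds at finite optical depth

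We have $\mathcal E/T^4=(\pi^2c_s^4)^{-1}\int x^3f\,dx$. The upper bound in Eq. (21) follows from $f\le(e^{\nu x}-1)^{-1}$. It is reached as $\lambda\to\infty$ by monotone convergence.

For the lower bound, every term in the exponential series of Eq. (19) is positive. Keeping only the first gives

$$\tau\ge\tau_1=\lambda x^2W_0(x)\,e^{-(1-\nu)x/2}\,(1-e^{-\nu x}).$$

Define the measure

$$d\mu=\frac{x^3\tau_1\,dx}{e^{\nu x}-1}=\lambda x^5W_0(x)\,e^{-(1+\nu)x/2}\,dx.$$

Its total mass is $\lambda J_H$, and

$$\int\tau_1\,d\mu\le\lambda^2\int_0^\infty x^7W_0^2e^{-x}\,dx=\lambda^2Q.$$

The function $F(\tau)=(1-e^{-\tau})/\tau$ is convex and decreasing. Jensen's inequality therefore gives

$$\int x^3f\,dx\ge\int F(\tau_1)\,d\mu\ge\lambda J_H\,F\!\left(\frac{\lambda Q}{J_H}\right)=\frac{J_H^2}{Q}\left(1-e^{-\lambda Q/J_H}\right),$$

which is the lower bound in Eq. (21).
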